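\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\scal}{\mathrm{scal}^{\mathrm{W}}}

\title{Stokes' Formula, Duality, and Vanishing Theorems\\ for Twisted Kohn--Rossi Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Leitner's vanishing theorems for twisted Kohn--Rossi groups under positive Webster curvature. It consists of one Stokes formula, applied to a harmonic form and to its Serre dual. Neither spinors nor a Weitzenb\"ock formula is needed. Leitner's theorem has one further assertion, for negative Ricci curvature. We show that this assertion is false, in every dimension, degree and weight.

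\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 32V05; 32L20; 53C27
\end{abstract}

\section{Introduction}\label{Sec1}

On a closed K\"ahler manifold the Bochner--Kodaira--Nakano identity
\[
\square''=\square'+[\ii F,\Lambda]
\]
compares two Laplacians on forms with values in a Hermitian line bundle of curvature $F$. Together with Hodge theory it yields Kodaira's vanishing theorem. Siu observed that such vanishing results can also be obtained by integrating a suitable exact form (see~\cite{Siu}; cf.~\cite{Ber}).

On a closed, strictly pseudoconvex CR manifold $M^{2m+1}$, Hodge theory is available through the work of Kohn (see~\cite{FK,Koh}). Here the Bochner formulas contain a derivative along the characteristic vector $T$, which has no sign. In~\cite{Tan} Tanaka removes this term by combining two expressions for the Kohn Laplacian, and deduces vanishing for positive Ricci curvature (cf.~\cite{Lee}). Weitzenb\"ock formulas also underlie the recent results in~\cite{Case,Tak,Tao}. Their spinorial counterpart is the Schr\"odinger--Lichnerowicz-type formula for the Kohn--Dirac operator (see~\cite{Pet,Lei,HL}).

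With the latter formula Leitner studies the groups $H^q(M,E)$, where $E$ is the line bundle of a ${\rm spin}^{\mathbb C}$ structure of weight $\ell$. Let $\rho$ be the pseudo-Hermitian Ricci form, $\scal$ the Webster scalar curvature and $\KK$ the canonical bundle. For $m\geq2$ and $1\leq q\leq m-1$, \cite[Theorem~10.3]{Lei} asserts that $H^q(M,E)=\{0\}$ in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[(1)] $\rho\leq0$, $\rho\not\equiv0$ and $|\ell|>m+2$;
\item[(2)] $\rho\geq0$, $\rho\not\equiv0$ and $|\ell|<m+2$;
\item[(3)] $\rho>0$ and $E$ is trivial;
\item[(4)] $\scal\geq0$, $\scal\not\equiv0$, $m$ is even, $q=\frac m2$ and $E=\sqrt{\KK}$.
\end{enumerate}
In this paper we prove (2), (3) and (4) in full (Theorem~\ref{main}), as well as the resulting obstruction to positive Webster scalar curvature. We do not prove (1), because \emph{it is false}. A circle bundle over a product of hyperbolic surfaces is a counterexample (Proposition~\ref{counter}).

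Our proof keeps the $T$-derivative and computes it. For a harmonic $(0,q)$-form $u$, Stokes' theorem expresses the number
\[
\nu(u)=\int_M\operatorname{Im}\langle\nabla_Tu,u\rangle\vol
\]
through a square and the curvature of $E$. The Serre dual of $u$ is harmonic as well, and it has the opposite value of $\nu$. In case (2), for example, Stokes' theorem makes both values non-negative, so both are zero, and this forces $u=0$.

The simplification over~\cite{Tan} and~\cite{Lei} is that no Laplacian is computed. We do not commute covariant derivatives of tensors, and we meet neither the full curvature tensor nor its Bianchi identity. The only second derivative taken is $D^2=F$ on a line bundle. Apart from the definitions of the Webster--Tanaka connection and its Ricci form, we quote only Kohn's Hodge theorem, which the earlier proofs use too.

The ingredients have precedents. The use of an exact form is modelled on Siu's method, as presented in~\cite{Ber}. The duality is due to Tanaka \cite[Theorem~7.3]{Tan} and, for vector bundles, to Itoh and Saotome~\cite{IS}. The identity~\eqref{sum} which we reach is also what the formulas of~\cite[\S5]{Tan} and~\cite[Section~8]{Lei} give on a harmonic form. Our contribution is the shorter route to it, and the counterexample.

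Sections~\ref{Sec2} and~\ref{Sec3} fix the notation and recall harmonic forms. The Stokes formula is proved in Section~\ref{Sec4} and the duality in Section~\ref{Sec5}. In Section~\ref{Sec6} we combine them to obtain the vanishing theorems. Section~\ref{Sec7} contains the counterexample.

\section{Pseudo-Hermitian structures and line bundles}\label{Sec2}

Let $(M^{2m+1},H(M),J)$, $m\geq2$, be a closed, connected, strictly pseudoconvex CR manifold with pseudo-Hermitian form $\theta$ and characteristic vector $T$. We put
\[
\omega:=\dd\theta,\qquad \omega_k:=\omega^k/k!,\qquad \vol:=\theta\wedge\omega_m .
\]
A form is \emph{horizontal} if its contraction with $T$ is zero, and $\Lambda^{p,q}$ denotes the bundle of horizontal forms of type $(p,q)$. A \emph{unitary coframe} is a local frame $\zeta^1,\dots,\zeta^m$ of $\Lambda^{1,0}$ with $\omega=\ii\sum\zeta^j\wedge\bar\zeta^j$. Its dual frame is $Z_1,\dots,Z_m$.

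The \emph{Webster--Tanaka connection} is given by $\nabla\zeta^j=-\sum_k\gamma^j_k\otimes\zeta^k$. Here $(\gamma^j_k)$ is the unique skew-Hermitian matrix of $1$-forms such that
\begin{equation}\label{struct}
\dd\zeta^j=-\sum_k\gamma^j_k\wedge\zeta^k+\theta\wedge\tau^j
\qquad\text{with}\quad \tau^j\in\Lambda^{0,1}
\end{equation}
(see~\cite{Tan,Web}). We identify the canonical bundle $\KK$ with $\Lambda^{m,0}$ by wedging with $\theta$. The \emph{Ricci form} $\rho$ is the horizontal part of $-\ii F_{\KK}$, where $F_\KK$ is the curvature of $\KK$. It is a real $(1,1)$-form (see~\cite{Lee}). Thus, at any given point, some unitary coframe satisfies
\begin{equation}\label{diag}
\rho=\ii\sum_j r_j\,\zeta^j\wedge\bar\zeta^j,\qquad r_j\in\RR .
\end{equation}
Pointwise expressions containing the $r_j$ always refer to such a coframe. In the normalization of~\cite{Lei} we have $\scal=4\sum r_j$.

Let $E$ be a Hermitian line bundle with a unitary connection of curvature $F$. We say that $E$ has \emph{exponent} $t\in\RR$ if
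\begin{equation}\label{expo}
-\ii F\equiv t\rho \mod\theta .
\end{equation}
The trivial bundle has exponent $0$, and a square root $\sqrt\KK$ has exponent $\frac12$. If $E$ has exponent $t$, then $E':=\KK\otimes E^{-1}$ has exponent $1-t$.

In~\cite{Lei} a ${\rm spin}^{\mathbb C}$ structure of weight $\ell$ is described by a line bundle $E$ with $E^2=\KK\otimes\mathcal E(1)^\ell$, where $\mathcal E(1)^{m+2}=\KK^{-1}$. All these bundles carry the connections induced from $\KK$. Hence $E$ has exponent
\begin{equation}\label{weight}
t=\frac{m+2-\ell}{2(m+2)} .
\end{equation}
In particular, $|\ell|<m+2$ means $0<t<1$. We use nothing else about ${\rm spin}^{\mathbb C}$ structures.

\section{Harmonic $(0,q)$-forms}\label{Sec3}

Let $E$ have exponent $t$, and let $\mathcal C^q(E)$ be the space of smooth sections of $\Lambda^{0,q}\otimes E$. The induced connection on this bundle is again called $\nabla$. We abbreviate $\nabla_j=\nabla_{Z_j}$ and $\nabla_{\bar j}=\nabla_{\bar Z_j}$, and we set
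\[
|\nabla_{10}u|^2:=\sum_j|\nabla_ju|^2,\qquad |\nabla_{01}u|^2:=\sum_j|\nabla_{\bar j}u|^2 .
\]
The Hermitian product is linear in the first argument, and the monomials $\bar\zeta^I$ with increasing multi-index $I$ are orthonormal. The operator $\ve_j:=\bar\zeta^j\wedge{}$ is adjoint to the contraction $\iota_j$ with $\bar Z_j$, and
\begin{equation}\label{car}
\iota_j\ve_k+\ve_k\iota_j=\delta_{jk}.
\end{equation}

For $E$-valued forms $a,b$ we form the scalar form $a\wedge\bar b$ by means of the metric of $E$. Put $c_q:=(-\ii)^{q^2}$. For $a,b\in\Lambda^{0,q}\otimes E$ we then have
\begin{align}
c_q\,\theta\wedge\omega_{m-q}\wedge a\wedge\bar b&=\langle a,b\rangle\vol,\label{alg1}\\
\ii c_q\,\theta\wedge\omega_{m-q-1}\wedge\zeta^j\wedge\bar\zeta^k\wedge a\wedge\bar b&=\langle\ve_ka,\ve_jb\rangle\vol\qquad(q<m).\label{alg2}
\end{align}
The first formula holds on monomials, since $c_q\,\bar\zeta^I\wedge\zeta^I=\prod_{j\in I}\ii\zeta^j\wedge\bar\zeta^j$. The second is the first one for $\ve_ka$ and $\ve_jb$, because $c_{q+1}=(-1)^{q+1}\ii c_q$.

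Let $D$ be the exterior covariant derivative on $E$-valued forms, so that $D^2=F$. By~\eqref{struct} and the Leibniz rule, any $u\in\mathcal C^q(E)$ satisfies
\begin{equation}\label{Du}
Du=\partial u+\db u+\theta\wedge(\nabla_Tu+u'),\qquad
\partial u:=\sum_j\zeta^j\wedge\nabla_ju,\qquad \db u:=\sum_j\ve_j\nabla_{\bar j}u,
\end{equation}
where the torsion term $u'$ has type $(1,q-1)$. Since $F$ has no $(0,2)$-part, $(\mathcal C^q(E),\db)$ is a complex. Its cohomology groups are the \emph{twisted Kohn--Rossi groups} $H^q(M,E)$. For trivial $E$ they are denoted by $H^{0,q}(M)$.

The formal adjoint of $\db$ is
\begin{equation}\label{adj}
\db^*u=-\sum_j\iota_j\nabla_ju .
\end{equation}
Indeed, for $w\in\mathcal C^{q-1}(E)$, a count of types in~\eqref{Du} gives
\[
\dd(\theta\wedge\omega_{m-q}\wedge w\wedge\bar u)
=-\theta\wedge\omega_{m-q}\wedge\Big(\db w\wedge\bar u+\sum_j\ve_jw\wedge\overline{\nabla_ju}\Big),
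\]
and~\eqref{adj} follows by integration from~\eqref{alg1}. We call $u$ \emph{harmonic} if $\db u=\db^*u=0$.

\begin{Theorem}[Kohn; see {\cite{Koh} and \cite[\S6]{Tan}}]\label{Kohn}
For $1\leq q\leq m-1$, each class in $H^q(M,E)$ contains exactly one harmonic form.
\end{Theorem}

\section{A Stokes formula}\label{Sec4}

Let $E$ have exponent $t$. For $u\in\mathcal C^q(E)$ we put $\nu(u):=\int_M\operatorname{Im}\langle\nabla_Tu,u\rangle\vol$.

\begin{Lemma}\label{stokes}
If $q<m$ and $u\in\mathcal C^q(E)$ is harmonic, then
\begin{equation}\label{one}
(m-q)\,\nu(u)=\int_M\Big(|\nabla_{10}u|^2+t\sum_jr_j|\ve_ju|^2\Big)\vol .
\end{equation}
\end{Lemma}

\begin{proof}
Consider the $2m$-form $\eta:=\ii c_q\,\theta\wedge\omega_{m-q-1}\wedge Du\wedge\bar u$. Its differential has three terms:
\begin{align*}
\dd\eta={}&(m-q)\,\ii c_q\,\omega_{m-q}\wedge Du\wedge\bar u\\
&+c_q\,\theta\wedge\omega_{m-q-1}\wedge(-\ii F)\wedge u\wedge\bar u\\
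&+(-1)^q\,\ii c_q\,\theta\wedge\omega_{m-q-1}\wedge Du\wedge\overline{Du}.
\end{align*}
Only the $\theta$-part of $Du$ contributes to the first term. Moreover $\omega_{m-q}\wedge u'\wedge\bar u$ has type $(m+1,m-1)$ and is therefore zero. By~\eqref{alg1} the first term is $\ii(m-q)\langle\nabla_Tu,u\rangle\vol$.

By~\eqref{diag}, \eqref{expo} and~\eqref{alg2}, the second term is $t\sum_jr_j|\ve_ju|^2\vol$.

In the third term we may replace $Du$ by $\partial u$, since $\db u=0$. We have
\[
(-1)^q\,\partial u\wedge\overline{\partial u}=\sum_{j,k}\zeta^j\wedge\bar\zeta^k\wedge\nabla_ju\wedge\overline{\nabla_ku}.
\]
By~\eqref{alg2} and~\eqref{car}, the third term is thus $\vol$ times
\[
\sum_{j,k}\langle\ve_k\nabla_ju,\ve_j\nabla_ku\rangle
=|\nabla_{10}u|^2-\Big|\sum_j\iota_j\nabla_ju\Big|^2=|\nabla_{10}u|^2,
\]
where the last step uses $\db^*u=0$. The real part of $\int_M\dd\eta=0$ is~\eqref{one}.
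\end{proof}

\section{Serre duality}\label{Sec5}

Let $\sigma=\zeta^1\wedge\dots\wedge\zeta^m$. The section $\kappa:=\bar\sigma\otimes\sigma$ of $\Lambda^{0,m}\otimes\KK$ does not depend on the unitary coframe, and it is parallel. We define $*\colon\Lambda^{0,q}\otimes E\to\Lambda^{0,m-q}\otimes E'$ by
\[
w\wedge{*u}=\langle w,u\rangle\,\kappa\qquad\text{for all }w\in\Lambda^{0,q}\otimes E .
\]
In unitary frames $*$ conjugates the coefficients and sends $\bar\zeta^I$ to $\pm\bar\zeta^{I^c}$, where $I^c$ is the complement of $I$. So it is a conjugate-linear isometry.

\begin{Lemma}\label{dual}
If $u\in\mathcal C^q(E)$ is harmonic, then so is $v:={*u}\in\mathcal C^{m-q}(E')$, and
\[
\nu(v)=-\nu(u),\qquad |\nabla_{10}v|=|\nabla_{01}u|,\qquad |\ve_jv|=|\iota_ju| .
\]
\end{Lemma}

\begin{proof}
For $w$ of degree $q-1$ we have $w\wedge\ve_j{*u}=(-1)^{q-1}\ve_jw\wedge{*u}$. For $w$ of degree $q+1$, applying $\iota_j$ to $w\wedge{*u}=0$ gives $w\wedge\iota_j{*u}=(-1)^q\iota_jw\wedge{*u}$. Hence, on forms of degree $q$,
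\[
\ve_j\,{*}=(-1)^{q-1}{*}\,\iota_j,\qquad \iota_j\,{*}=(-1)^q{*}\,\ve_j .
\]
As $*$ is parallel and conjugate-linear, we also have
\[
\nabla_jv={*\nabla_{\bar j}u},\qquad\nabla_{\bar j}v={*\nabla_ju},\qquad\nabla_Tv={*\nabla_Tu}.
\]
It follows that $\db v=\pm{*\db^*u}=0$ and $\db^*v=\pm{*\db u}=0$. The three stated equalities follow from the same relations and $\langle{*a},{*b}\rangle=\overline{\langle a,b\rangle}$.
\end{proof}

\section{Vanishing theorems for positive curvature}\label{Sec6}

Let $E$ have exponent $t$, and let $u\in\mathcal C^q(E)$ be harmonic with $1\leq q\leq m-1$. We apply Lemma~\ref{stokes} to $*u$, which has degree $m-q<m$ and takes values in a bundle of exponent $1-t$. By Lemma~\ref{dual} the result is
\begin{equation}\label{two}
-q\,\nu(u)=\int_M\Big(|\nabla_{01}u|^2+(1-t)\sum_jr_j|\iota_ju|^2\Big)\vol .
\end{equation}
Now add $q$ times~\eqref{one} to $m-q$ times~\eqref{two}. Writing $u=\sum_{|I|=q}\bar\zeta^I\otimes u_I$, we obtain
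\begin{equation}\label{sum}
0=\int_M\Big(q|\nabla_{10}u|^2+(m-q)|\nabla_{01}u|^2+\sum_I\lambda_I|u_I|^2\Big)\vol,
\end{equation}
where
\[
\lambda_I:=qt\sum_{j\notin I}r_j+(m-q)(1-t)\sum_{j\in I}r_j .
\]

\begin{Theorem}\label{main}
Let $(M^{2m+1},\theta)$, $m\geq2$, be a closed, connected, strictly pseudoconvex pseudo-Hermitian manifold. Let $E$ be a line bundle of exponent $t$, for instance that of a ${\rm spin}^{\mathbb C}$ structure of weight $\ell$, and let $1\leq q\leq m-1$. Then
\[
H^q(M,E)=\{0\}
\]
under each of the following conditions:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\rho\geq0$, $\rho\not\equiv0$ and $0<t<1$, i.e., $|\ell|<m+2$.
\item[$(b)$] $\rho\geq0$, $\rho>0$ at some point and $0\leq t\leq1$, i.e., $|\ell|\leq m+2$.
\item[$(c)$] $\scal\geq0$, $\scal\not\equiv0$ and $q=m(1-t)$.
\item[$(d)$] $\scal\geq0$, $\scal\not\equiv0$ and $\rho$ is pointwise a multiple of $\dd\theta$, with $t$ arbitrary.
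\end{enumerate}
\end{Theorem}

\begin{proof}
In each case all $\lambda_I$ are non-negative on $M$, and there is a point $p$ where they are all positive:
\begin{itemize}\itemsep=0pt
\item In $(a)$ both coefficients $qt$ and $(m-q)(1-t)$ are positive.
\item In $(b)$ they are non-negative and not both zero, and neither $I$ nor $I^c$ is empty.
\item In $(c)$ both equal $\frac{q(m-q)}m$, so that $\lambda_I=\frac{q(m-q)}m\sum r_j$.
\item In $(d)$ all $r_j$ have a common value $r$, so that $\lambda_I=q(m-q)r$.
\end{itemize}
If $u$ is harmonic, then~\eqref{sum} gives $\nabla_{10}u=\nabla_{01}u=0$ and $u(p)=0$. So the function $|u|^2$ is annihilated by all sections of $H(M)$, and hence by their brackets. These together span $T(M)$. Thus $|u|^2$ is constant, and $u=0$. Theorem~\ref{Kohn} completes the proof.
\end{proof}

Assertion (2) of the introduction is case $(a)$. Assertion (3) is contained in $(b)$ with $t=0$, and assertion (4) is $(c)$ with $t=\frac12$. For trivial $E$, case $(b)$ also follows from the results on non-negative Ricci curvature in~\cite{Case}. Next we recover \cite[Corollary~10.4]{Lei}.

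\begin{Corollary}
Let $E$ belong to a ${\rm spin}^{\mathbb C}$ structure of weight $\ell$ with $|\ell|<m+2$. If
\[
\hat q:=\frac{m(m+\ell+2)}{2(m+2)}\in\ZZ\qquad\text{and}\qquad H^{\hat q}(M,E)\neq\{0\},
\]
then no pseudo-Hermitian form on the CR manifold $M$ has $\scal>0$.
\end{Corollary}

\begin{proof}
By~\eqref{struct} we have $\dd(\theta\wedge\sigma)=-\sum_j\gamma_j^j\wedge\theta\wedge\sigma$. So the operator $\db$ on $\KK$ is the exterior derivative of $(m+1,0)$-forms. It is therefore independent of $\theta$, and so are the induced operator on $E$ and the group $H^{\hat q}(M,E)$. By~\eqref{weight} we have $\hat q=m(1-t)\in\{1,\dots,m-1\}$, and Theorem~\ref{main}$(c)$ applies to any $\theta$ with $\scal>0$.
\end{proof}

\begin{Remark}
The spinor bundle of the ${\rm spin}^{\mathbb C}$ structure is $\bigoplus_q\Lambda^{0,q}\otimes E$, and the Kohn--Dirac operator is a constant multiple of $\db+\db^*$ (see~\cite{Pet,Lei}). Under the hypotheses of Theorem~\ref{main} there are thus no non-zero harmonic spinors in the $q$th summand.
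\end{Remark}

\section{Circle bundles of negative curvature}\label{Sec7}

Let $C$ be a closed Riemann surface of genus at least $2$ with its hyperbolic metric, and let $N=C^m$, $m\geq2$. The K\"ahler form and the Ricci form of $N$ satisfy $\rho_N=-\omega_N$. Let $\pi\colon M\to N$ be the unit circle bundle of the canonical bundle $\KK_N$. The tautological unit section $s$ of $\pi^*\KK_N$ defines a real $1$-form $\theta$ on $M$ by
\[
\nabla s=-\ii\theta\otimes s .
\]
Taking curvatures gives $\dd\theta=-\pi^*\rho_N=\pi^*\omega_N$. With the complex structure lifted to $\operatorname{Ker}\theta$, the manifold $M$ is closed, connected and strictly pseudoconvex.

Unitary coframes of $N$ and their Levi-Civita connection forms pull back to solutions of~\eqref{struct} with $\tau^j=0$. Hence $\KK=\pi^*\KK_N$ as bundles with connection, and
\[
\rho=-\dd\theta<0 .
\]

\begin{Proposition}\label{counter}
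For every $\ell\in\ZZ$ this manifold has a ${\rm spin}^{\mathbb C}$ structure of weight $\ell$ whose line bundle $E$ satisfies
\[
H^q(M,E)\neq\{0\}\qquad\text{for all }q\in\{1,\dots,m-1\}.
\]
In particular, part~$1$ of {\rm\cite[Theorem~10.3]{Lei}} is false.
\end{Proposition}

\begin{proof}
Since $s$ trivializes $\KK$, we may take for $\mathcal E(1)$ and $E$ product bundles with unit sections $s_1$ and $s_E$, subject to
\[
s_1^{m+2}=s^{-1},\qquad s_E^2=s\otimes s_1^\ell .
\]
The induced connection on $E$ is $\nabla s_E=-\ii t\theta\otimes s_E$, with $t$ as in~\eqref{weight}. Choose a non-zero holomorphic $1$-form on $C$, and let $\alpha_j$ be its pullback to $M$ from the $j$th factor of $N$. Put
\[
u:=\bar\alpha_1\wedge\dots\wedge\bar\alpha_q\otimes s_E\in\mathcal C^q(E).
\]
Then $u\not\equiv0$. Since the $\alpha_j$ are closed, $Du=-\ii t\theta\wedge u$. Comparison with~\eqref{Du} gives $\db u=0$ and $\nabla_ju=0$ for all $j$. By~\eqref{adj} the form $u$ is harmonic, so its class is non-zero.
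\end{proof}

The choice of roots is not the cause of the failure. For $\ell=-3(m+2)$, for example, the bundle in the proof is $E=\KK^2$.

\begin{Remark}
The form $u$ is also a harmonic spinor in a non-extremal summand. It therefore contradicts \cite[Proposition~8.1(b)]{Lei}, from which assertion (1) is derived, and parts (a)(2) and (a)(3) of that proposition in the case $\rho\leq0$. In the proof given there, the Clifford action of $\frac{\ii}{2}\rho$ is bounded in absolute value by $\frac14\scal$. For $\rho\leq0$ the bound has to be $\frac14|\scal|$, and the subsequent lower estimates are lost. In the present example $\lambda_I=-q(m-q)$ for every weight. Theorem~\ref{main}$(d)$ shows that vanishing for $|\ell|>m+2$ does hold on pseudo-Einstein manifolds of \emph{positive} curvature.
\end{Remark}

\end{document}
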